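\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\bC{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\sB{\mathsf{B}}
\def\sF{\mathsf{F}}
\def\sK{\mathsf{K}}
\def\sL{\mathsf{L}}
\def\sR{\mathsf{R}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof:} }
\def\eop{$\Box$\par\vspace{3mm}}

\begin{document}

\title{A phase transition for intermittency in the\\ Hyperbolic Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article, we ask whether the wave equation with multiplicative noise $\lambda u\dot W$ is fully intermittent, for a Gaussian noise which is white in time and homogeneous in space. The second moment always grows exponentially, but the solution changes sign, so the usual convexity argument does not apply. We prove that the answer depends on the dimension. If $d\le 2$, or if the correlations have long range, full intermittency holds for every $\lambda>0$. If $d\ge3$ and the covariance is integrable, it fails for weak noise: for any $p>0$ and all small $\lambda$, the moment $E|u(t,x)|^p$ stays between two constant multiples of $e^{p\gamma t}$ at all times, where $\gamma>0$ does not depend on $p$ and is given by an eigenvalue problem. For continuous covariances, full intermittency holds in any dimension when $\lambda$ is large. Hence the model has a phase transition in dimensions $d\geq 3$.
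\end{abstract}

\section{Introduction}

The subject of this article is the long-time behaviour of the {\em Hyperbolic Anderson Model}:
\begin{equation}
\left\{\begin{array}{rcl}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x) & = & \Delta u(t,x)+\lambda u(t,x)\dot{W}(t,x), \quad t>0,\ x \in \bR^d, \\[2ex]
u(0,x) & = & 1, \qquad \displaystyle \frac{\partial u}{\partial t}(0,x)\ =\ 0, \quad x \in \bR^d.
\end{array}\right. \label{wave}
\end{equation}
Here $\lambda>0$, and the Gaussian noise $W$ is white in time, with a non-negative spatial covariance $f$ and spectral measure $\mu$. The precise assumptions are in Section \ref{sec-prelim}. The Lyapunov exponents of the solution are
$$\Lambda(p)=\limsup_{t\to\infty}\frac1t\log E|u(t,x)|^p,\qquad p>0.$$
The solution is {\em weakly intermittent} if $\Lambda(2)>0$ and all these exponents are finite. It is {\em fully intermittent} if $\Lambda(p)/p$ is strictly increasing on $[2,\infty)$. It is the second property which says that each moment is carried by its own family of rare high peaks.

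The solution of the Parabolic Anderson Model is non-negative and has mean one. Thus $\Lambda(1)=0$, and weak intermittency implies full intermittency by convexity (see \cite{CM,FK}). Carmona and Molchanov \cite{CM} showed that the lattice model is intermittent at every noise level if $d\le2$, and that its low moments remain bounded for weak noise if $d\ge3$. For directed polymers, the corresponding statements are the weak disorder in $d\geq3$ (see \cite{Bolt}), and the very strong disorder which was proved in \cite{CV} for $d=1$, in \cite{L10} for $d=2$, and in \cite{L11} for long-range correlations.

For equation \eqref{wave}, the theory of existence and moment bounds goes back to \cite{D99,CD}, and was extended to noise coloured in time by Balan and Song \cite{BS17}. Weak intermittency in dimension $1$ was proved in \cite{CJKS,ChD}, and $\Lambda(2)$ was studied in any dimension in \cite{BS19}. Dalang and Mueller \cite{DM} showed that $\Lambda(p)$ has order $p^{4/3}$ if $d=3$ and $f$ is bounded; see \cite{HW} for other covariances. Such results are sometimes quoted as full intermittency (e.g.\ in \cite{BC}). However, the upper and lower bounds have different constants, and they give strict monotonicity only for large $p$. Exact asymptotics for all $p\ge2$ are known for some noises which are time-independent \cite{BCC} or fractional in time \cite{BCW}. There the growth is super-exponential, and the dependence on $p$ is given by scaling and hypercontractivity. For white noise in time, we know of no published result which decides whether $\Lambda(p)/p>\Lambda(2)/2$ for all $p>2$. The obstacle is that $u$ changes sign, so $Eu=1$ gives no upper bound on $\Lambda(1)$.

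The goal of this article is to answer this question. Let $\gamma=\gamma(\lambda)$ be the unique positive solution of
\begin{equation}\label{gamma}
4\gamma=\lambda^2\kappa(\gamma),\qquad\mbox{where}\quad
\kappa(a)=\sup_{\varphi\in\cS(\bR^d)\setminus\{0\}}\frac{\int|\varphi|^2\,df}{a^2\|\varphi\|_{L^2}^2+\|\nabla\varphi\|_{L^2}^2}.
\end{equation}
In all cases $\Lambda(2)=2\gamma$, and $u$ is weakly intermittent. We prove the following.

\begin{description}
\item[(A)] If $d\le2$, then $u$ is fully intermittent for every $\lambda>0$. This includes space-time white noise in dimension $1$. The same holds in any dimension if
\begin{equation}\label{LR}
\limsup_{r\to0}\ r^{-2}\mu(\{|\xi|<r\})=\infty,
\end{equation}
for instance for the Riesz kernel $|x|^{-\alpha}$ with $0<\alpha<2\wedge d$ (Theorem \ref{th-low}).

\item[(B)] If $f$ is a continuous function and $\lambda$ is large, then $u$ is fully intermittent in any dimension (Theorem \ref{th-strong}).

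\item[(C)] If $d\ge3$ and $f$ is integrable, then for any $p_0<\infty$ and all $\lambda\le\lambda_0(p_0)$,
$$c\,e^{p\gamma t}\le E|u(t,x)|^p\le C e^{p\gamma t}\qquad\mbox{for all }t\ge0,\ 0<p\le p_0,$$
with $c,C>0$ independent of $t$. So $\Lambda(p)=p\gamma$ for $p\le p_0$, and $u$ is {\em not} fully intermittent (Theorem \ref{th-weak}).
\end{description}

In particular, in the setting of \cite{DM} with a continuous integrable covariance, both behaviours occur. The phase described in (C) differs from its parabolic counterpart: the wave is amplified exponentially, but its moments of order up to $p_0$ are not carried by rare peaks. We do not prove that a single critical value of $\lambda$ separates (B) from (C). For $d\geq3$ and small $\lambda$, we do not treat non-integrable covariances which violate \eqref{LR}.

For (A) and (B), we construct a positive quadratic martingale, and we show that the first absolute moment of $u$ grows more slowly than $e^{\gamma t}$. The use of fractional moments and coarse graining comes from the theory of polymers \cite{CSY,CV,L10,L11}. The idea that dimension $2$ requires a quadratic functional of the noise is due to Lacoin \cite{L10}. Since there is no path measure here, we work with a semigroup acting on quadratic forms. For (C), the Burkholder-Davis-Gundy (BDG) inequality alone loses a constant factor in the exponent. We avoid this loss by proving that the quadratic variation is close to its mean, uniformly in time. This rests on summing the ladder diagrams, as in the physics of waves in random media, and on a Strichartz estimate.

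The article has the following structure. Section \ref{sec-prelim} introduces the noise, the solution and the eigenfunction associated with \eqref{gamma}. In Section \ref{sec-energy}, we study solutions of finite energy. Statements (A) and (B) are proved in Section \ref{sec-full}. Section \ref{sec-two} contains a resolvent estimate, which is used in Section \ref{sec-weak} to prove (C). In Section \ref{sec-crit}, we express the results in terms of a critical moment order.

As for notation, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, $B_r$ is the open ball of radius $r$ centered at $0$, and $\wh\varphi(k)=\int e^{-ik\cdot x}\varphi(x)dx$. We write $\langle\varphi,\psi\rangle=\int\varphi\psi\,dx$. The fundamental solution $G_t$ of the wave equation is given by $\wh G_t(k)=\sin(t|k|)/|k|$. The letters $c,C$ denote positive constants. Up to Section \ref{sec-full}, they may depend on $d$, $f$ and $\lambda$. We will use several times the elementary formula
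\begin{equation}\label{laplace}
\int_0^\infty e^{-\zeta t}\,\frac{\sin (at)\sin (bt)}{ab}\,dt=\frac{2\zeta}{(\zeta^2+(a-b)^2)(\zeta^2+(a+b)^2)},
\end{equation}
which holds for $a,b,\zeta\in\bC$ with ${\rm Re}\,\zeta>|{\rm Im}\,a|+|{\rm Im}\,b|$.

\section{Preliminaries}\label{sec-prelim}

In this section, we describe the noise and the solution, and we solve the eigenvalue problem \eqref{gamma}.

Let $f$ and $\mu$ be symmetric non-negative tempered measures on $\bR^d$ such that $\int\varphi\,df=\int\wh\varphi\,d\mu$ for all $\varphi\in\cS(\bR^d)$. If $f$ has a density, we also call it $f$. The noise is a centered Gaussian process with covariance $E[W(\varphi)W(\psi)]=\int_0^\infty\langle\varphi(t),\psi(t)\rangle_0\,dt$, where
$$\langle\varphi,\psi\rangle_0=\iint\varphi(x)\psi(x-z)\,dx\,f(dz)=\int\wh\varphi\,\overline{\wh\psi}\,d\mu .$$
The following assumption is in force throughout the article. It consists of Dalang's condition and the absolute continuity hypothesis of \cite{BS17}.

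\vspace{3mm}
{\bf Hypothesis A.} $f\neq0$, $\mu(d\xi)=m(\xi)d\xi$, and $\displaystyle\Upsilon(a):=\int\frac{\mu(d\xi)}{a^2+|\xi|^2}<\infty$ for $a>0$.
\vspace{3mm}

Note that $\Upsilon(a)\to0$ as $a\to\infty$. Part a) of the next result is essentially Lemma 4.1 of \cite{BS17}.

\begin{lemma}\label{lem-max}
a) For any $a>0$ and $\eta\in\bR^d$,
$$\int\frac{\mu(d\xi)}{a^2+|\xi+\eta|^2}\le\Upsilon(a)\qquad\mbox{and}\qquad\int_{|\xi+\eta|\ge a}\frac{\mu(d\xi)}{|\xi+\eta|^2}\le2\Upsilon(a).$$
b) $\liminf_{r\to0}r^{-d}\mu(B_r)>0$.
\end{lemma}

\pf a) We have $\int e^{-s|\xi+\eta|^2}\mu(d\xi)=(4\pi s)^{-d/2}\int e^{-i\eta\cdot x-|x|^2/(4s)}f(dx)$, which is largest for $\eta=0$. We integrate this against $e^{-sa^2}ds$. The second bound follows from the first.

b) Take $0\le\varphi\in\cS(\bR^d)$ with $\varphi(0)>0$ and $\wh\varphi$ supported in $B_1$. Then $\int\varphi(rx)f(dx)\le Cr^{-d}\mu(B_r)$, and we apply Fatou's lemma. \eop

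The solution of \eqref{wave} is given by the Wiener chaos expansion $u(t,x)=1+\sum_{n\ge1}\lambda^nI_n(f_n(\cdot,t,x))$; see \cite{CD,BS17,BS19}. The kernel $f_n$ is supported in $0<t_1<\ldots<t_n<t_{n+1}=t$, where its spatial Fourier transform equals
\begin{equation}\label{kernel}
e^{-i(\xi_1+\ldots+\xi_n)\cdot x}\prod_{j=1}^n\wh G_{t_{j+1}-t_j}(\xi_1+\ldots+\xi_j).
\end{equation}
The field $u$ is $L^2(\Omega)$-continuous and stationary in $x$. By \eqref{kernel}, the spectral measure of $u(t,\cdot)$ is $\sigma_t^\lambda=\sum_{n}\lambda^{2n}\sigma_{t,n}$, where
$$\sigma_{t,0}=\delta_0,\qquad \sigma_{t,n+1}=\int_0^t\wh G_s^2\,(\mu*\sigma_{t-s,n})\,ds .$$
This measure is finite by Lemma \ref{lem-max}, and it is non-decreasing in $t$. In particular, $Eu(t,x)^2$ is non-decreasing. Nelson's hypercontractivity, used as in \cite{Le}, gives
\begin{equation}\label{hyper}
\|\langle u(t),\psi\rangle\|_p^2\le\int|\wh\psi|^2\,d\sigma_t^{\lambda\sqrt{p-1}},\qquad p\ge2,\ \psi\in\cS(\bR^d).
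\end{equation}

The substitution $r=(a^2+|k|^2)\wh\varphi$ shows that $\kappa(a)$ is the norm of the non-negative symmetric operator $r\mapsto\mu*\big(r/(a^2+|\cdot|^2)\big)$ on $L^2\big(dk/(a^2+|k|^2)\big)$. By Schur's test and Lemma \ref{lem-max}, $0<\kappa(a)\le\Upsilon(a)$. The function $\kappa(a)$ is non-increasing and $a^2\kappa(a)$ is non-decreasing. So $\kappa$ is continuous, and \eqref{gamma} has exactly one solution. We set
$$v(t,x)=e^{-\gamma t}u(t,x),\qquad\omega(k)=\sqrt{\gamma^2+|k|^2},\qquad\sK r=\frac{\lambda^2}{4\gamma}\,\mu*(\omega^{-2}r).$$
The operator $\sK$ has norm $1$ on the real space $\bL=L^2(\omega^{-2}dk)$, and is bounded on $L^\infty$. Its iterates appear in the Laplace transform computed in \cite{BS19}.

\begin{lemma}\label{lem-ground}
The kernel of $1-\sK$ in $\bL$ is spanned by a function $\rho$ which is strictly positive, bounded and uniformly continuous. Any $y\in\bL\cap L^\infty$ can be written as
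$$y=\frac{\langle y,\rho\rangle_{\bL}}{\langle\rho,\rho\rangle_{\bL}}\,\rho+r-\sK r\qquad\mbox{with }r\in L^\infty .$$
\end{lemma}

\pf Define $\sK_N$ by replacing the kernel $m(k-k')$ by $(m(k-k')\wedge N)1_{B_N}(k)1_{B_N}(k')$. This is a Hilbert-Schmidt operator which maps $\bL$ into $L^\infty$. Let $\sR=\sK-\sK_N$. For $K\le N$, Lemma \ref{lem-max} gives
$$\sup_{B_K}\sR1\le C\int_{B_{2K}}(m-N)_+\,d\xi+C\Upsilon(K),\qquad\sR^21\le\sK\sR1\le C\sup_{B_K}\sR1+C\Upsilon(K).$$
Hence $\|\sR^21\|_{L^\infty}\to0$ as $N\to\infty$. This number bounds the norm of $\sR^2$ on $L^\infty$, and by Schur's test also on $\bL$. Since $\sR$ is self-adjoint, $\sK$ is compact, and $1$ is an eigenvalue. Moreover, for large $N$, the series $\sum_n\sR^n$ converges on both spaces. So if $r\in\bL$ and $r-\sK r\in L^\infty$, then $r=\sum_n\sR^n(r-\sK r+\sK_Nr)\in L^\infty$.

Let $r=\sK r\neq0$. Then $r$ is bounded. It is continuous, because $m$ is locally integrable and the frequencies $|k'|>K$ contribute at most $C\Upsilon(K)$ to $\sK r$. Hence $r$ is a uniform limit of functions $\mu*\varphi$, with $\varphi$ continuous of compact support. These are uniformly continuous, since $\sup_\eta\mu(\eta+B_1)<\infty$.

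The function $|r|$ also maximizes the Rayleigh quotient, so $|r|=\sK|r|=\sK^2|r|$. Since $m*m>0$ near the origin, the zero set of $r$ is open as well as closed, and hence empty. Thus every eigenfunction has constant sign, and two of them cannot be orthogonal. The last statement follows from the Fredholm alternative and the first paragraph. \eop

\section{The energy martingale}\label{sec-energy}

In this section, we study the equation with initial data of finite energy. We show that the mean energy is conserved after normalization, and that it spreads at most diffusively.

For $y\in\bC^2$, let $|y|_k^2=|y_1|^2+\omega(k)^{-2}|y_2+\gamma y_1|^2$. On the complex space $\bH=L^2(\bR^d)\times H^{-1}(\bR^d)$, we define the norm and the {\em energy} by
$$\|\phi\|^2=\int|\wh\phi(k)|_k^2\,dk,\qquad\cE(\phi)=\int\rho(k)\,|\wh\phi(k)|_k^2\,dk .$$
Multiplication by a function $w$ has norm at most $C(\|w\|_{L^\infty}+\|\nabla w\|_{L^\infty})$ on $\bH$.

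Let $S_t$ be $e^{-\gamma t}$ times the free wave propagator, acting on pairs (position, velocity). At frequency $k$ it is a matrix $S_t(k)$, and $|S_t(k)y|_k\le Ce^{-\gamma t/2}|y|_k$. A direct calculation gives $\frac{d}{dt}|S_t(k)y|_k^2=-4\gamma|(S_t(k)y)_1|^2$. Hence
\begin{equation}\label{free}
|y|_k^2=4\gamma\int_0^\infty|(S_t(k)y)_1|^2dt,\qquad\int_0^\infty e^{-2\gamma t}\wh G_t(k)^2dt=\frac1{4\gamma\omega(k)^2}.
\end{equation}

We choose real functions $h_j\in\cS(\bR^d)$ such that $(\wh h_j)_j$ is an orthonormal basis of $L^2(\mu)$. The processes $\beta_j(t)=W(1_{[0,t]}h_j)$ are independent Brownian motions. Let $e_j(x)=(f*h_j)(x)=\int e^{i\xi\cdot x}\wh h_j(\xi)\mu(d\xi)$. By Parseval's identity in $L^2(\mu)$, for any $w\ge0$,
\begin{equation}\label{HS}
\sum_j\int w\,|\wh{e_j\varphi}|^2dk=\int(\mu*w)\,|\wh\varphi|^2dk .
\end{equation}
Put $\sL_e\phi=(0,\lambda e\phi_1)$. By \eqref{HS} and Lemma \ref{lem-max}, $\sum_j\|\sL_{e_j}\phi\|^2\le C\|\phi\|^2$. Therefore (see \cite{DZ,PZ}), the equation
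\begin{equation}\label{flow}
X_t\phi=S_t\phi+\sum_j\int_0^tS_{t-s}\sL_{e_j}X_s\phi\,d\beta_j(s)
\end{equation}
has a unique solution in $\bH$. It is a Markov process, it is linear in $\phi$, its law commutes with translations, and $E\|X_t\phi\|^p\le C_{p,t}\|\phi\|^p$. The Picard iterates show that supports propagate with speed at most one. Comparing these iterates with \eqref{kernel}, we see that for $\phi^L=(1_{B_L},0)$,
\begin{equation}\label{ident}
(X_t\phi^L)_1=v(t,\cdot)\quad\mbox{a.e. on }B_{L-t}.
\end{equation}

By a {\em form} we mean a bounded sesquilinear form $O$ on $\bH$, linear in its first argument. We denote its norm by $\|O\|$, and we write $O(\phi)=O(\phi,\phi)$. The formula
$$P_tO(\phi,\psi)=E\,O(X_t\phi,X_t\psi)$$
defines a semigroup on forms. We call $O$ {\em diagonal} if $O(\phi)=\int O_k(\wh\phi(k))dk$, for Hermitian forms $O_k$ with $|O_k(y)|\le C|y|_k^2$. Examples are $\cE$ and $Y_r(\phi)=\int r|\wh\phi_1|^2dk$, with $r\in L^\infty$.

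If $O$ is diagonal, so is $O^\sharp=\int_0^\infty O(S_t\,\cdot)\,dt$. We apply It\^o's formula to $O^\sharp_k(\wh{X_t\phi}(k))$, integrate in $k$, and use \eqref{HS}. With ${\bf e}=(0,1)\in\bC^2$, this gives
\begin{equation}\label{ito}
P_tO^\sharp-O^\sharp=\int_0^tP_s(Y_{y_O}-O)\,ds,\qquad\mbox{where}\quad y_O=\lambda^2\mu*O^\sharp_{\cdot}({\bf e}).
\end{equation}
By \eqref{free}, $y_O=\sK r$ when $O=Y_r$, and $\cE=4\gamma Y_\rho^\sharp$. Hence $P_t\cE=\cE$, that is, {\em $\cE(X_t\phi)$ is a martingale}.

For $\zeta\in\bC^d$, let $X_t^\zeta$ be defined like $X_t$, with $\Delta$ replaced by $\Delta-2\zeta\cdot\nabla+\zeta\cdot\zeta$. This is a bounded perturbation on $\bH$, so the map $\zeta\mapsto X_t^\zeta\phi\in L^2(\Omega;\bH)$ is entire. If $\phi$ has compact support, or if $\zeta$ is imaginary, then by uniqueness
\begin{equation}\label{conj}
e^{\zeta\cdot x}X_t\phi=X_t^\zeta(e^{\zeta\cdot x}\phi).
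\end{equation}

\begin{lemma}\label{lem-diff}
There exists $\eta_0\in(0,1)$ such that for all $t\ge0$, $\phi\in\bH$ and $|\zeta|\le\eta_0$,
\begin{align}
E\|X_t\phi\|^2&\le C\cE(\phi)+Ce^{-\gamma t/4}\|\phi\|^2,\label{strongweak}\\
E\|X_t^\zeta\phi\|^2&\le Ce^{2|\zeta|^2t/\gamma}\|\phi\|^2.\label{weighted}
\end{align}
\end{lemma}

\pf The imaginary part of $\zeta$ acts by conjugation with a bounded multiplication operator, so we may assume that $\zeta=\eta\in\bR^d$. Let $g=\gamma+|\eta|^2/\gamma$ and $Z_t=e^{-(g-\gamma)t}X_t^\eta\phi$. Then $Z$ solves \eqref{flow} with a different free propagator $S^\eta_t$. The generators of $S^\eta_t(k)$ and $S_t(k)$ differ by at most $C|\eta|$ in the norm $|\cdot|_k$, uniformly in $k$. By Duhamel's formula, for small $\eta$,
$$|S_t^\eta(k)y-S_t(k)y|_k\le C|\eta|e^{-\gamma t/4}|y|_k .$$
So for $\eta_0$ small, $V_k(y):=4\gamma\int_0^\infty|(S^\eta_t(k)y)_1|^2dt$ lies between $\frac12|y|_k^2$ and $2|y|_k^2$.

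We use \eqref{laplace} with $a^2=|k|^2-|\eta|^2+2ik\cdot\eta$ and $b=\overline a$. Since $g^2-|\eta|^2\ge g\gamma$,
$$V_k({\bf e})=\frac{\gamma g}{g^4+g^2(|k|^2-|\eta|^2)-(k\cdot\eta)^2}\le\frac{\gamma g}{(g^2-|\eta|^2)(g^2+|k|^2)}\le\frac1{\omega(k)^2}.$$
Identity \eqref{ito} also holds for $Z$, with $S^\eta$ in place of $S$. For $O=Y_\rho$, the last bound gives $y_O\le\sK\rho=\rho$. Hence $E\int\rho(k) V_k(\wh Z_t(k))dk$ is non-increasing, and $E\cE(Z_t)\le4\cE(\phi)$.

Since $1_{B_K}\le C_K\rho$, we have $\mu*\omega^{-2}\le2\Upsilon(K)+C_K\rho$. By It\^o's isometry and \eqref{HS},
$$E\|Z_t\|^2\le Ce^{-\gamma t/2}\|\phi\|^2+C\int_0^te^{-\gamma(t-s)/2}\Big(\Upsilon(K)E\|Z_s\|^2+C_K\cE(\phi)\Big)ds.$$
We choose $K$ with $C\Upsilon(K)\le\gamma/4$. Gronwall's lemma gives $E\|Z_t\|^2\le C\cE(\phi)+Ce^{-\gamma t/4}\|\phi\|^2$, which implies both statements. \eop

In particular, the operators $P_t$ are uniformly bounded. Let $U_q$ denote multiplication by $e^{iq\cdot x}$. We define
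$$O^q(\phi,\psi)=O(U_q\phi,\psi),\qquad n_T(\phi)^2=\|\phi\|^2+\frac1T\sum_{l=1}^d\|x_l\phi\|^2 .$$

\begin{lemma}\label{lem-comm}
a) For any form $O$ and $|q|\le1$, $\|P_t(O^q)-(P_tO)^q\|\le C|q|\sqrt{1+t}\,\|O\|$.\\
b) If $T\ge1$, $t\le T$ and $\phi$ has compact support, then $E\,n_T(X_t\phi)^2\le Cn_T(\phi)^2$.
\end{lemma}

\pf By \eqref{weighted}, $X_t^\zeta\phi$ is bounded by $C\|\phi\|$ in $L^2(\Omega;\bH)$ for $|\zeta|\le\eta_0/\sqrt{1+t}$. By Cauchy's estimate, its gradient in $\zeta$ is bounded by $C\sqrt{1+t}\,\|\phi\|$ on the ball of half this radius. Since $U_qX_t=X_t^{iq}U_q$, this proves a) for $q$ in that ball. For the other values of $q$, a) follows from the boundedness of $P_t$. For b), we differentiate \eqref{conj} at $\zeta=0$, and obtain $x_lX_t\phi=X_t(x_l\phi)+\partial_{\zeta_l}X_t^\zeta\phi|_{\zeta=0}$. \eop

The response of a form to the Fourier mode $\xi$ of the noise is described by
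$$\cD_\xi O(\phi,\psi)=O(U_\xi\sL_1\phi,\psi)+O(\phi,U_{-\xi}\sL_1\psi),$$
where $\sL_1\phi=(0,\lambda\phi_1)$. The operators $\cD_\xi$ are uniformly bounded. We let $D=\cD_0\cE$.

\begin{lemma}\label{lem-erg}
There exist constants $c_Y>0$ and $c_D>0$ such that for all $t\ge0$,
$$\Big\|\int_0^tP_sY_\rho\,ds-c_Yt\,\cE\Big\|+\Big\|\int_0^tP_sD\,ds-c_Dt\,\cE\Big\|\le C.$$
\end{lemma}

\pf The form $D$ is diagonal, with $D_k(y)=2\lambda\rho\,\omega^{-2}\,{\rm Re}\big(\overline{y_1}(y_2+\gamma y_1)\big)$. Let $O$ be one of the forms $\cE$, $Y_\rho$, $D$. Then $|O_k(y)|\le C\rho(k)|y|_k^2$, and so $|y_O|\le C\sK\rho=C\rho$. Moreover, $O_k^\sharp({\bf e})>0$. This is clear for $\cE$ and $Y_\rho$. For $D$, integration by parts and \eqref{free} give
$$D_k^\sharp({\bf e})=\frac{\lambda\rho}{\omega^2}\int_0^\infty e^{-2\gamma t}\big(\partial_t(\wh G_t^2)+2\gamma\wh G_t^2\big)dt=\frac{\lambda\rho}{\omega^4}.$$
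By Lemma \ref{lem-ground}, $y_O=c(O)\rho+r-\sK r$, with $c(O)>0$ and $r$ bounded. Applying \eqref{ito} to $O$ and to $Y_r$, we see that $\int_0^tP_s(O-c(O)Y_\rho)ds$ is bounded in $t$. Since $P_s\cE=\cE$, the result holds with $c_Y=1/c(\cE)$ and $c_D=c(D)/c(\cE)$. \eop

\begin{proposition}\label{prop-second}
For all $t\ge0$ and $x\in\bR^d$, we have $c\le Ev(t,x)^2\le C$.
\end{proposition}

\pf By \eqref{ident} and \eqref{strongweak}, $|B_{L-t}|\,Ev(t,0)^2\le C|B_L|$, and we let $L\to\infty$.

For the lower bound, note that $X_s\phi^L=X_s(\phi^L-\phi^{L-2s})$ outside $\overline B_{L-s}$. Hence
$$P_sY_\rho(\phi^L)\le C|B_L|\,Ev(s,0)^2+C|B_L\setminus B_{L-2s}|.$$
Also, $\cE(\phi^L)/\|\phi^L\|^2\to\rho(0)>0$ as $L\to\infty$. So Lemma \ref{lem-erg} gives $\int_t^{t+R}Ev(s,0)^2ds\ge cR-C$ for all $t,R\geq0$. We fix a large $R$, and use the fact that $Eu(s,0)^2\geq1$ is non-decreasing in $s$. \eop

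Together with \eqref{hyper}, this shows that $\Lambda(2)=2\gamma$ and that $\Lambda(p)<\infty$ for all $p$.

\section{Full intermittency}\label{sec-full}

In this section, we prove statements (A) and (B). In both cases we will show that for some $\delta>0$ and all $t\ge0$,
\begin{equation}\label{FI}
E|u(t,x)|\le Ce^{(\gamma-\delta)t},\qquad
\frac{\|u(t,x)\|_{p'}}{\|u(t,x)\|_p}\ge\big(c\,e^{\delta t}\big)^{\frac2p-\frac2{p'}}\quad\mbox{for }2\le p<p'.
\end{equation}
The second inequality clearly implies full intermittency.

We fix a smooth function $\chi$ with compact support in $(-1,1)^d$ such that $\sum_{i\in\bZ^d}\chi(\cdot-i)=1$. For a given $L\ge1$, let $\chi_i(x)=\chi(x/L-i)$.

\begin{lemma}\label{lem-crit}
Suppose that there exist $T>0$ and $L\ge1$ such that
\begin{equation}\label{crit}
\sum_{i\in\bZ^d}E\|\chi_iX_T\phi\|\le\tfrac12\|\phi\|\quad\mbox{for all $\phi\in\bH$ supported in $[-L,L]^d$}.
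\end{equation}
Then \eqref{FI} holds.
\end{lemma}

\pf For $\phi$ of compact support, let $F(\phi)=\sum_i\|\chi_i\phi\|\geq\|\phi\|$. We write $\phi=\sum_j\chi_j\phi$. By linearity, translation invariance and \eqref{crit}, $EF(X_T\phi)\le F(\phi)/2$. By the Markov property and \eqref{strongweak}, $E\|X_t\phi\|\le C2^{-t/T}F(\phi)$ for all $t$. Using \eqref{ident} and stationarity, we obtain
$$E|v(t,0)|\le CE\|X_t\phi^{t+1}\|\le C(1+t)^d\,2^{-t/T}.$$
This proves the first inequality in \eqref{FI}. By Proposition \ref{prop-second}, $\|u\|_2/\|u\|_1\ge ce^{\delta t}$. The function $s\mapsto\log\|u\|_{1/s}$ is convex. The second inequality follows by comparing its slopes on $[1/p',1/p]$ and on $[1/2,1]$. \eop

\subsection{The case of low dimension or long range}

Let $\overline P_\ell=\ell^{-1}\int_0^\ell P_s\,ds$.

\begin{lemma}\label{lem-star}
There is a non-decreasing function $\varpi$ with $\varpi(0+)=0$ such that, for $\ell\ge1$ and $|\xi|,|q|\le1/2$,
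$$\big\|\overline P_\ell\,\cD_\xi(\cE^q)-c_D\,\cE^{\xi+q}\big\|\le\varpi(|\xi|)+C|\xi+q|\sqrt\ell+C/\ell .$$
\end{lemma}

\pf With $\phi'=U_q\phi$ and $\psi'=\sL_1\psi$, we have
$$\big(\cD_\xi(\cE^q)-D^{\xi+q}\big)(\phi,\psi)=\int(\cE_k-\cE_{k+\xi})\big(\wh{\phi'}(k),\wh{\psi'}(k+\xi)\big)dk .$$
The norm of this form tends to $0$ as $\xi\to0$, uniformly in $q$, since $\rho$ is uniformly continuous and $\omega(k+\xi)/\omega(k)\to1$ uniformly in $k$. By Lemma \ref{lem-comm}.a), $\overline P_\ell(D^{\xi+q})$ is within $C|\xi+q|\sqrt\ell$ of $(\overline P_\ell D)^{\xi+q}$. By Lemma \ref{lem-erg}, the last form is within $C/\ell$ of $c_D\cE^{\xi+q}$. \eop

The next result is the main step. It says that the square root of the energy of a wave of width $\sqrt T$ decays at a rate much larger than $1/T$.

\begin{lemma}\label{lem-step}
Suppose that $d=2$ or that \eqref{LR} holds. Let $\eps\in(0,1)$ and $A>0$. There exist $R\ge1$ and arbitrarily large $T$ such that
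$$E\sqrt{\cE(X_{2R}\phi)}\le\Big(1-\frac{AR}T\Big)\sqrt{\cE(\phi)}$$
for every $\phi$ of compact support with $\cE(\phi)\ge\eps^2n_T(\phi)^2$.
\end{lemma}

\pf We may assume that $\cE(\phi)=1$, so that $n_T(\phi)\le1/\eps$. Let $M=\cE(X_{2R}\phi)$, and let $J_i$ be the projection of $M$ on the $i$-th Wiener chaos.

{\em Step 1. (The first two chaoses.)} The Malliavin derivative of $X_t\phi$ with respect to $\beta_j$ at time $s$ is the value at time $t$ of the solution which starts from $\sL_{e_j}X_s\phi$ at time $s$. So the Clark-Ocone formula (see \cite{Nualart}) gives, for any form $O$,
$$O(X_t\phi)=P_tO(\phi)+\sum_j\int_0^t(\cD^{(j)}P_{t-s}O)(X_s\phi)\,d\beta_j(s),$$
where
$$\cD^{(j)}O=O(\sL_{e_j}\cdot,\cdot)+O(\cdot,\sL_{e_j}\cdot)=\int\cD_\xi O\ \wh h_j(\xi)\,\mu(d\xi).$$
We apply this formula twice and use $P_t\cE=\cE$. Then we evaluate the sums over $j$ by Parseval's identity. (The functions of $\xi$ which appear belong to $L^2(\mu)$, since $\|\sL_{f*h}\|\le C\|\wh h\|_{L^2(\mu)}$ for all $h\in\cS(\bR^d)$.) We obtain
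\begin{align*}
\|J_1\|_2^2&=\int_0^{2R}\!\!\int|(P_s\cD_\xi\cE)(\phi)|^2\mu(d\xi)\,ds,\\
\|J_2\|_2^2&=\iint_{0<s<t<2R}\iint|(P_s\cD_\xi P_{t-s}\cD_{\xi'}\cE)(\phi)|^2\mu(d\xi)\mu(d\xi')\,ds\,dt .
\end{align*}

{\em Step 2. (A lower bound.)} We show that for a suitable $R$ and arbitrarily large $T$, both independent of $\phi$,
\begin{equation}\label{chaosLB}
\|J_i\|_2^2\ge18AR/T\qquad\mbox{for $i=1$ or $i=2$}.
\end{equation}
For $|q|\le1$, we have $\|(U_q-1)\phi\|\le C|q|\sqrt T/\eps$. So there is $c_\eps>0$ such that $|\cE^q(\phi)-1|\le1/4$ for $|q|\le r_T:=c_\eps/\sqrt T$. Consequently,
\begin{equation}\label{half}
|O(\phi)|\ge1/2\quad\mbox{whenever $\|O-\cE^q\|\le\eps^2/4$ for some $|q|\le r_T$}.
\end{equation}

Suppose that \eqref{LR} holds. We fix a large $R$. By Lemma \ref{lem-star}, for large $T$, \eqref{half} applies to $O=c_D^{-1}\overline P_R\cD_\xi\cE$ for all $|\xi|\le r_T$. By the Cauchy-Schwarz inequality in $s$, $\|J_1\|_2^2\ge\frac14c_D^2R\,\mu(B_{r_T})$. This proves \eqref{chaosLB}, since $\limsup_{T\to\infty}T\mu(B_{r_T})=\infty$.

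Suppose now that $d=2$. For a small $\delta>0$, consider the pairs $(\xi,\xi')$ with
$$\xi'\in\Gamma:=\{\delta/\sqrt R\le|\xi'|\le\delta^2\},\qquad|\xi+\xi'|\le r_T,$$
and let $\ell=\delta^2/|\xi'|^2\in[\delta^{-2},R]$. If $r_T\le\delta^2$, two applications of Lemma \ref{lem-star} give
$$\big\|c_D^{-2}\,\overline P_R\cD_\xi\overline P_\ell\cD_{\xi'}\cE-\cE^{\xi+\xi'}\big\|\le C\big(\varpi(2\delta^2)+\delta+1/R+r_T\sqrt R\big).$$
This is at most $\eps^2/4$ if we fix $\delta$ small, then take $R$ large, and then $T$ large. We restrict the integral for $\|J_2\|_2^2$ to $s\le R$ and $t-s\le\ell$. By the Cauchy-Schwarz inequality and \eqref{half},
$$\|J_2\|_2^2\ge\frac{c_D^4}4\,R\int_\Gamma\frac{\delta^2}{|\xi'|^2}\,\mu(\xi'+B_{r_T})\,\mu(d\xi').$$
By Lebesgue's differentiation theorem and Fatou's lemma, the lower limit as $T\to\infty$ of $T/R$ times the right-hand side is at least
$$\frac{\pi}{4}\,c_D^4\,c_\eps^2\,\delta^2\int_\Gamma\frac{m(\xi')^2}{|\xi'|^2}\,d\xi' .$$
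For small $r$, Lemma \ref{lem-max}.b) gives $\int_{B_r}m^2|\xi|^{-2}d\xi\ge\mu(B_r)^2/\int_{B_r}|\xi|^2d\xi\ge c$. So $m^2|\xi|^{-2}$ is not integrable near the origin, and the integral over $\Gamma$ tends to infinity with $R$. This proves \eqref{chaosLB}.

{\em Step 3. (Passing to the square root.)} Let $Z=\sqrt M-1$. Since $EM=1$, we have $E\sqrt M=1-\frac12\|Z\|_2^2$. Let $F=J_i/\|J_i\|_2$. By hypercontractivity, $\|F\|_4\le3$. Also, $\|Z\|_4\le\|Z\|_2^{1/3}\|Z\|_8^{2/3}$ and $\|Z\|_8\le C_{R,\eps}$. Hence
$$\|J_i\|_2=E[F(2Z+Z^2)]\le2\|Z\|_2+C_{R,\eps}\|Z\|_2^{4/3}.$$
If $\|Z\|_2^2<2AR/T$ and $T$ is large, the right-hand side is at most $3\|Z\|_2$, which contradicts \eqref{chaosLB}. So $\|Z\|_2^2\ge2AR/T$. \eop

\begin{theorem}\label{th-low}
Suppose that $d\le2$, or that $d$ is arbitrary and \eqref{LR} holds. Then for every $\lambda>0$, the solution of \eqref{wave} satisfies \eqref{FI}, and hence is fully intermittent.
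\end{theorem}

\pf If $d=1$, then \eqref{LR} holds by Lemma \ref{lem-max}.b). So Lemma \ref{lem-step} applies in all cases. Let $\eps,A,R,T$ be as in that lemma, with $T$ large, and let $\vartheta=AR/T<1$. The constants $C$ below do not depend on these parameters.

For every $\psi$ of compact support,
$$E\sqrt{\cE(X_{2R}\psi)}\le(1-\vartheta)\sqrt{\cE(\psi)}+\vartheta\eps\,n_T(\psi).$$
Indeed, this follows from Lemma \ref{lem-step} if $\cE(\psi)\ge\eps^2n_T(\psi)^2$, and from Jensen's inequality otherwise.

Let $L=\sqrt T$, and let $\phi$ be supported in $[-L,L]^d$ with $\|\phi\|=1$. Then $n_T(\phi)\le C$. Put $a_j=E\sqrt{\cE(X_{2jR}\phi)}$. By the Markov property and Lemma \ref{lem-comm}.b), $a_{j+1}\le(1-\vartheta)a_j+C\vartheta\eps$ as long as $2jR\le T$. For $j=\lfloor T/(4R)\rfloor$, this gives $a_j\le C(e^{-A/8}+\eps)$. We apply \eqref{strongweak} on the remaining interval $[2jR,T]$, whose length is at least $T/2$, and obtain
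$$E\|X_T\phi\|\le C\eps_1,\qquad\mbox{where}\quad\eps_1=e^{-A/8}+\eps+e^{-\gamma T/16}.$$
For $i\ne0$, let $\eta=i/(|i|L)$. By \eqref{conj}, $\chi_iX_T\phi=\chi_ie^{-\eta\cdot x}X_T^\eta(e^{\eta\cdot x}\phi)$. So \eqref{weighted} gives $E\|\chi_iX_T\phi\|\le Ce^{-|i|}$. Therefore
$$\sum_iE\|\chi_iX_T\phi\|\le C\sum_i\min(\eps_1,e^{-|i|}).$$
Since $\eps_1$ can be made arbitrarily small, \eqref{crit} holds, and Lemma \ref{lem-crit} applies. \eop

\subsection{The case of strong noise}

\begin{theorem}\label{th-strong}
Suppose that $d\ge1$ and that $f$ is a continuous function. For all large $\lambda$, the solution of \eqref{wave} satisfies \eqref{FI}, and hence is fully intermittent.
\end{theorem}

\pf Define $\eps$ by $\eps^3\lambda^2f(0)=4$. The field $u(\eps t,\eps x)$ solves \eqref{wave} with $\lambda=2$ and covariance $f_\eps=f(\eps\,\cdot)/f(0)$. It is enough to verify \eqref{crit} for this model, with $L=1$ and $\eps$ small. We have $f_\eps\le1$, and $f_\eps\to1$ locally uniformly. Hence $\kappa_\eps(a)\le a^{-2}$ and $\kappa_\eps(1)\to1$. By \eqref{gamma}, $\kappa_\eps(1)\le\gamma_\eps\le1$, so $\gamma_\eps\to1$. The corresponding norms on $\bH$ are uniformly equivalent, and the constants below do not depend on $\eps$.

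Let $\phi$ be supported in $[-1,1]^d$ with $\|\phi\|=1$, and let $\Phi^\eps_t=e^{\gamma_\eps t}X_t\phi$. Since $\sum_je_j(x)e_j(y)=f_\eps(x-y)$, the process $\beta=\sum_je_j(0)\beta_j$ is a standard Brownian motion. Let $\Phi^0=(w,\partial_tw)$ solve $\partial_t^2w=\Delta w+2w\dot\beta$ with initial data $\phi$. We have $\sum_j|e_j(x)-e_j(0)|^2=2(1-f_\eps(x))$. By the finite speed of propagation and Gronwall's lemma,
\begin{equation}\label{couple}
E\|\Phi_T^\eps-\Phi^0_T\|^2\le C_T\sup_{|x|\le T+\sqrt d}(1-f_\eps(x)).
\end{equation}

Let $Q$ be the probability measure under which $\widetilde\beta(t)=\beta(t)+t/2$ is a Brownian motion on $[0,T]$. Then $E_Q(dP/dQ)^2=e^{T/4}$. The Fourier mode $y=\wh w(\cdot,k)$ satisfies $dy'=-(1+|k|^2)y\,dt+2y\,d\widetilde\beta$. Let $g=3/4$ and $V=|y'+gy|^2+(g^2+1+|k|^2)|y|^2$. By It\^o's formula, the drift of $V$ under $Q$ is
$$2gV+\big(4-4g(g^2+1+|k|^2)\big)|y|^2\le2gV .$$
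Hence $E_Q\|\Phi_T^0\|^2\le Ce^{3T/2}$. By the Cauchy-Schwarz inequality, $E\|\Phi^0_T\|\le Ce^{7T/8}$.

At most $C(1+T)^d$ terms in \eqref{crit} are non-zero. By \eqref{couple}, their sum is at most $C(1+T)^de^{-T/8}+o(1)$ as $\eps\to0$, uniformly in $\phi$. We choose $T$ large, and then $\eps$ small. \eop

\section{The two-point operator}\label{sec-two}

In this section, we estimate the resolvent of the operator which describes one scattering of a pair of waves.

Here and in Section \ref{sec-weak}, we assume that $d\ge3$ and $f(\bR^d)<\infty$. Then $m$ is bounded and $\Upsilon(0)<\infty$. We take $\lambda^2\le4/\Upsilon(0)$. By \eqref{gamma},
\begin{equation}\label{order}
\gamma\le1\qquad\mbox{and}\qquad\kappa(1)\le4\gamma/\lambda^2\le\Upsilon(0).
\end{equation}
We introduce a regularization parameter $\eps>0$, and we define $H_t\in\cS(\bR^d)$ by
$$\wh H_t(k)=1_{\{t>0\}}\,e^{-\gamma t-\eps|k|^2}\,\wh G_t(k).$$
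{\em In these two sections, the constants $c,C$ do not depend on $\lambda$ or $\eps$.} Since $|\wh G_t|\le(1+\gamma t)/\omega$,
\begin{equation}\label{Hbound}
|\wh H_t(k)|\le Ce^{-\gamma t/2}/\omega(k).
\end{equation}

Let $\|\cdot\|_f$ be the norm of the complex space $L^2(f)$, and let $\sF w(k)=\int e^{ik\cdot z}w(z)f(dz)$. For any $a>0$ and $q\in\bR^d$,
\begin{equation}\label{dual}
|\sF w(k)|\le C\|w\|_f,\qquad\frac1{(2\pi)^d}\int\frac{|\sF w(k)|^2}{a^2+|k-q|^2}\,dk\le\kappa(a)\|w\|_f^2 .
\end{equation}
For $q=0$, the second inequality is the dual of the definition of $\kappa(a)$. The general case follows by multiplying $w$ by $e^{iq\cdot z}$. For $\tau\in\bR$ and $q\in\bR^d$, we define the operator $\sB=\sB(\tau,q)$ on $L^2(f)$ by
$$\langle\sB w,w'\rangle_f=\frac{\lambda^2}{(2\pi)^d}\int\Big(\int_0^\infty e^{-i\tau t}\wh H_t(k)\wh H_t(q-k)\,dt\Big)\sF w(k)\,\overline{\sF w'(k)}\,dk .$$
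By \eqref{laplace}, the inner integral is a factor in $(0,1]$ times $\theta/(4\gamma\omega(k)\omega(q-k))$, where
$$\theta=\frac{8\gamma\zeta\,\omega(k)\,\omega(q-k)}{(\zeta^2+s_-^2)(\zeta^2+s_+^2)},\qquad\zeta=2\gamma+i\tau,\qquad s_\pm=\big||k|\pm|q-k|\big| .$$
By the Cauchy-Schwarz inequality and \eqref{free}, $|\theta|\le1$.

\begin{lemma}\label{lem-theta}
a) If $|k|\ge40\gamma$ and $|q-k|\ge40\gamma$, then $1-|\theta|^2\ge\frac1{16}\min\big(1,(\tau^2+s_-^2)/\gamma^2\big)$.\\
b) If $0<\tau\le\gamma$ and $|q|\le\gamma$, then $\tau/(6\gamma)\le-\arg\theta\le\pi/2$.
\end{lemma}

\pf By scaling and conjugation, we may assume that $\gamma=1$ and $\tau\ge0$.

a) Let $\Pi(x,y)=(4+(x+y)^2)(4+(x-y)^2)=16+8(x^2+y^2)+(x^2-y^2)^2$. Then
$$|\theta|^2=\frac{16+4\tau^2}{\Pi(s_-,\tau)}\cdot\frac{\Pi(s_+,s_-)}{\Pi(s_+,\tau)}.$$
Put $r=\tau^2+s_-^2$ and $\alpha=r/(4+2r)\ge\min(1/4,r/8)$. The first factor is at most $(16+4r)/(16+8r)=1-\alpha$. Suppose that $\tau\le s_+/4$. Since $s_-\le s_+$ and $s_+\ge80$,
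$$\Pi(s_+,s_-)\le(s_+^2+4)^2,\qquad\Pi(s_+,\tau)\ge(s_+^2+4)^2(1-2\tau^2/s_+^2),$$
and $2\tau^2/s_+^2\le\alpha/2$. Hence $|\theta|^2\le(1-\alpha)/(1-\alpha/2)\le1-\alpha/2$, as required.

If $\tau>s_+/4$, we use the partial fraction expansion
$$\theta=\frac{\omega(k)\,\omega(q-k)}{|k|\,|q-k|}\Big(\frac1{\zeta+is_-}-\frac1{\zeta+is_+}+\frac1{\zeta-is_-}-\frac1{\zeta-is_+}\Big).$$
The first two denominators have modulus at least $20$. Since $s_+-s_-\ge80$, one of the last two has modulus at least $40$, and the other at least $2$. So $|\theta|\le3/4$.

b) The arguments of $\zeta^2+s_\pm^2$ lie in $(0,2\arg\zeta]$, and $\arg\zeta=\arctan(\tau/2)$. Since $s_-\le|q|\le1$, we have $\arg(\zeta^2+s_-^2)\ge\arctan(4\tau/5)$. Therefore
$$\tau/6\le\arctan(4\tau/5)-\arctan(\tau/2)\le-\arg\theta\le3\arctan(1/2)<\pi/2.\qquad\Box$$

\begin{proposition}\label{prop-res}
For all small $\lambda$, all $\tau\in\bR$ and all $q\ne0$,
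\begin{equation}\label{Bnorm}
\|\sB(\tau,q)\|\le1-c\min\Big(1,\frac{\tau^2+|q|^2}{\gamma^2}\Big).
\end{equation}
If $|\tau|\le\gamma$ and $|q|\le\gamma$, then $\|(1-\sB(\tau,q))^{-1}\|\le C\gamma^2/(\gamma|\tau|+|q|^2)$. For all other $(\tau,q)$, this norm is at most $C$.
\end{proposition}

\pf Let $\|w\|_f=1$, and consider the measure
$$\nu(dk)=\frac{\lambda^2}{4\gamma(2\pi)^d}\,\frac{|\sF w(k)|^2}{\omega(k)^2}\,dk .$$
By \eqref{dual} and \eqref{gamma}, its mass is at most $1$, and the Cauchy-Schwarz inequality gives $\|\sB w\|_f^2\le\int|\theta|^2d\nu$. By \eqref{dual} and \eqref{order}, $\nu(B_K^c)\le C\Upsilon(K)$, and the density of $\nu$ is at most $C|k|^{-2}$. We fix $K$ such that $C\Upsilon(K)\le1/4$. For $\delta\le1/2$, let
$$\Gamma=\{k:\ |k|\le\delta\ \mbox{ or }\ |q-k|\le\delta\ \mbox{ or }\ s_-\le\delta|q|\}.$$
If $k\in B_K$ and $s_-\le\delta|q|$, then $|q|\le4K$, and $\big|2k\cdot q-|q|^2\big|=s_-s_+\le6K\delta|q|$. So $k$ lies in a slab of width $6K\delta$. Hence $\Gamma\cap B_K$ has Lebesgue measure at most $C_K\delta$. Since $|k|^{-2}$ is locally integrable, we can fix $\delta$, independently of $\lambda,q,w$, such that $\nu(\Gamma)\le1/2$.

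If $40\gamma\le\delta$, Lemma \ref{lem-theta}.a) shows that $|\theta|^2\le1-\alpha$ outside $\Gamma$, where $\alpha=\frac{\delta^2}{16}\min(1,(\tau^2+|q|^2)/\gamma^2)$. So $\int|\theta|^2d\nu\le1-\alpha/2$, which proves \eqref{Bnorm}.

Let $0<\tau\le\gamma$ and $|q|\le\gamma$. The number $\langle\sB w,w\rangle_f$ is an integral of $\theta$ against a positive measure, so it lies in the convex sector of Lemma \ref{lem-theta}.b). Hence $\|(1-\sB)w\|_f\ge|1-\langle\sB w,w\rangle_f|\ge\sin(\tau/(6\gamma))$. The case $\tau<0$ is symmetric. Together with \eqref{Bnorm}, this gives the resolvent bounds. \eop

\section{Weak disorder}\label{sec-weak}

In this section, we prove statement (C).

Let $v^\eps$ be the solution of the following equation, in which the kernel is smooth and the integral is an ordinary Walsh integral:
\begin{equation}\label{reg}
v^\eps(t,x)=e^{-\gamma t}+\int_0^t\!\!\int H_{t-s}(x-y)N(ds,dy),\qquad N(ds,dy)=\lambda v^\eps(s,y)W(ds,dy).
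\end{equation}
The chaos kernels of $e^{\gamma t}v^\eps$ are obtained by multiplying \eqref{kernel} by factors in $(0,1]$ which tend to $1$ as $\eps\to0$. Hence $v^\eps(t,x)\to v(t,x)$ in $L^2(\Omega)$, and \eqref{hyper} holds for $e^{\gamma t}v^\eps$. Moreover, $Ev^\eps(t,x)^2\le\Sigma_2:=\sup_sEv(s,0)^2$. The number $\Sigma_2$ may depend on $\lambda$, and it is finite by Proposition \ref{prop-second}. For $\psi\in\cS(\bR^d)$,
\begin{equation}\label{tested}
\langle v^\eps(t),\psi\rangle=e^{-\gamma t}\wh\psi(0)+\cI_t(\psi),\qquad\cI_t(\psi)=\int_0^t\!\!\int(H_{t-s}*\psi)(y)N(ds,dy).
\end{equation}
Since $\langle\varphi,\varphi\rangle_0\le f(\bR^d)\|\varphi\|_{L^2}^2$, the BDG and Minkowski inequalities give, for a predictable field $\Psi$ and $r\ge2$,
\begin{equation}\label{BDG}
\Big\|\iint\Psi\,dW\Big\|_r^2\le C_r\iint\|\Psi(s,y)\|_r^2\,dy\,ds .
\end{equation}

The point of the next lemma is the small factor in front of $\Sigma$.

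\begin{lemma}\label{lem-self}
Let $p\ge4$ and $K\ge2$, and let $\lambda$ be as in Proposition \ref{prop-res}. Suppose that $\|v^\eps(t,x)\|_p^2\le\Sigma$ for all $t\le t_0$ and $x\in\bR^d$. If $\psi\in\cS(\bR^d)$ and $\wh\psi$ is supported in $\{1/K\le|k|\le2K\}$, then
$$\|\cI_{t_0}(\psi)\|_p^2\le C_{p,K}\big(\Sigma_2+\gamma^{1/6}\Sigma\big)\|\psi\|_{L^2}^2 .$$
\end{lemma}

\pf We may assume that $\psi$ is real and $\|\psi\|_{L^2}=1$. In this proof, $C$ may depend on $p$ and $K$. Note that $\Sigma\ge1$. For a function $b(t,x,z)$ which vanishes for $t>t_0$, let
$$\cQ(b)=\int_0^\infty\!\!\iint b(t,x,z)\,v^\eps(t,x)\,v^\eps(t,x-z)\,dx\,f(dz)\,dt .$$
Let $g_t=e^{\gamma t}H_t*\psi$. The quadratic variation associated with $\cI_{t_0}(\psi)$ is $\cQ(a)$, where
$$a(t,x,z)=\lambda^2e^{-2\gamma(t_0-t)}g_{t_0-t}(x)\,g_{t_0-t}(x-z)\,1_{[0,t_0]}(t).$$
Since $\|g_t\|_{L^2}\le K$, \eqref{order} gives $E\cQ(a)\le C\Sigma_2$. By the BDG inequality, it suffices to prove that
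\begin{equation}\label{fluct}
\|\cQ(a)-E\cQ(a)\|_{p/2}\le C\gamma^{1/6}\Sigma .
\end{equation}

{\em Step 1. (Summing the ladder.)} Given $b$, we define
\begin{align*}
\Psi_1(s,x')&=\iiint e^{-\gamma t}\,b(t,x,z)\big[H_{t-s}(x-x')+H_{t-s}(x-z-x')\big]dx\,f(dz)\,dt,\\
\Psi_2(s,x';r,y')&=\iiint b(t,x,z)\,H_{t-s}(x-x')H_{t-r}(x-z-y')\,dx\,f(dz)\,dt,
\end{align*}
and $\cK b(s,x',z')=\lambda^2\Psi_2(s,x';s,x'-z')$. For fixed $t,x,z$, we apply It\^o's product formula to the expressions \eqref{reg} for $v^\eps(t,x)$ and $v^\eps(t,x-z)$. Then we integrate against $b$ and use the stochastic Fubini theorem. The bracket term yields $\cQ(\cK b)$, and we obtain
\begin{align}
\cQ(b-\cK b)={}&{\rm const}+\int_{s>0}\Psi_1(s,x')N(ds,dx')\nonumber\\
&+\iint_{0<r<s}\big[\Psi_2(s,x';r,y')+\Psi_2(r,y';s,x')\big]N(dr,dy')N(ds,dx').\label{ladder}
\end{align}
This is valid whenever $\sup_z\int|b(t,x,z)|dx$ is locally bounded in $t$. On such functions, $\cK$ is a Volterra operator whose kernel is bounded by $C\lambda^2\|H_{t-s}\|_{L^1}\|H_{t-s}\|_{L^\infty}$. So the series $b=\sum_{n\ge0}\cK^na$ converges in this class, locally uniformly on $(-\infty,t_0]$. From now on $b$ denotes this sum. Then $b-\cK b=a$, and the constant in \eqref{ladder} is $E\cQ(a)$. We apply \eqref{BDG} with exponent $p/2$, then H\"older's inequality, and then \eqref{BDG} with exponent $p$ for the inner integral. This gives
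\begin{equation}\label{twoterms}
\|\cQ(a)-E\cQ(a)\|_{p/2}^2\le C\lambda^2\Sigma\,\|\Psi_11_{\{s>0\}}\|_{L^2}^2+C\lambda^4\Sigma^2\,\|\Psi_2\|_{L^2}^2 .
\end{equation}

{\em Step 2. (The two kernels.)} Let $\wh b(t,q)\in L^2(f)$ be the Fourier transform of $b$ in $x$, and let
$$\cN=\int_{\bR^d}\int_{\bR}\frac{\|\wh b(t,q)\|_f^2}{\omega(q)^2}\,dt\,dq .$$
The spatial Fourier transforms of the kernels are
\begin{align}
\wh\Psi_1(s,q)&=\int e^{-\gamma t}\wh H_{t-s}(q)\big(\sF[\wh b(t,q)](0)+\sF[\wh b(t,q)](q)\big)dt,\nonumber\\
\wh\Psi_2(s,q-k;r,k)&=\int\wh H_{t-s}(q-k)\,\wh H_{t-r}(k)\,\sF[\wh b(t,q)](k)\,dt.\label{Psi2}
\end{align}
By \eqref{Hbound}, \eqref{dual} and Young's inequality in time, $\|\Psi_11_{\{s>0\}}\|_{L^2}^2\le C\gamma^{-2}\cN$. By \eqref{Hbound} and the Cauchy-Schwarz inequality,
$$|\wh\Psi_2(s,q-k;r,k)|^2\le\frac{C}{\gamma\,\omega(q-k)^2\omega(k)^2}\int_{s\vee r}^\infty e^{-\gamma(2t-s-r)/2}\,|\sF[\wh b(t,q)](k)|^2dt .$$
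The integration in $s$ and $r$ gives a factor $4\gamma^{-2}$. For the integration in $k$, we use \eqref{dual} and
$$\frac1{\omega(q-k)^2\omega(k)^2}\le\frac2{\omega(q)^2}\Big(\frac1{\omega(k)^2}+\frac1{\omega(q-k)^2}\Big).$$
It follows that $\|\Psi_2\|_{L^2}^2\le C\gamma^{-3}\cN$. By \eqref{order} and \eqref{twoterms},
\begin{equation}\label{fluctN}
\|\cQ(a)-E\cQ(a)\|_{p/2}^2\le C\Sigma^2\,\cN/\gamma .
\end{equation}

{\em Step 3. (Estimate of $\cN$.)} Let $\widetilde a(\tau,q)=\int e^{i\tau t}\wh a(t,q)dt$. By \eqref{Psi2} with $r=s$, this transform turns $\cK$ into multiplication by $\sB(\tau,q)$. For $q\ne0$, we have $\sup_\tau\|\sB(\tau,q)\|<1$ by \eqref{Bnorm}. So the series for $\wh b(\cdot,q)$ converges in $L^2(\bR;L^2(f))$, and $\widetilde b=(1-\sB)^{-1}\widetilde a$.

We have $\|\wh a(t,q)\|_f\le C\gamma e^{-2\gamma(t_0-t)}1_{\{t\le t_0\}}$. Therefore
$$\|\widetilde a(\tau,q)\|_f\le C\qquad\mbox{and}\qquad\int\|\wh a(t,q)\|_f^2\,dt\le C\gamma .$$
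The function $g$ is a free wave with frequencies in a fixed annulus. Strichartz's inequality \cite{Str} states that $\|e^{it\sqrt{-\Delta}}\varphi\|_{L^r(\bR^{1+d})}\le C\|\varphi\|_{\dot H^{1/2}}$ for $r=2(d+1)/(d-1)$. Here $r\le4$ because $d\ge3$. Since also $|g|\le C$, we get $\int_0^\infty\!\int g^4\,dx\,dt\le C$. By Plancherel's theorem,
$$\iint\|\wh a(t,q)\|_f^2\,dt\,dq\le C\lambda^4\le C\gamma^2 .$$
We now apply Proposition \ref{prop-res}, and split the first integral below at $|q|=\gamma^{1/3}$:
\begin{align*}
\cN&\le C\iint\frac{\|\wh a(t,q)\|_f^2}{|q|^2}\,dt\,dq+\frac C{\gamma^2}\iint_{|\tau|,|q|\le\gamma}\frac{\gamma^4\,d\tau\,dq}{(\gamma|\tau|+|q|^2)^2}\\
&\le C\gamma^{1+(d-2)/3}+C\gamma^{2-2/3}+C\gamma^{d-1}\int_{B_1}\frac{dq}{|q|^2}\ \le\ C\gamma^{4/3}.
\end{align*}
Together with \eqref{fluctN}, this proves \eqref{fluct}. \eop

\begin{theorem}\label{th-weak}
Suppose that $d\ge3$ and $f(\bR^d)<\infty$. For any $p_0<\infty$, there exists $\lambda_0>0$ with the following property. If $0<\lambda\le\lambda_0$ and $0<p\le p_0$, then
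$$0<\inf_{t\ge0}e^{-p\gamma t}E|u(t,x)|^p\le\sup_{t\ge0}e^{-p\gamma t}E|u(t,x)|^p<\infty .$$
In particular, $\lim_{t\to\infty}t^{-1}\log E|u(t,x)|^p=p\gamma$. For small $\lambda$, the solution is weakly intermittent but not fully intermittent.
\end{theorem}

\pf By Proposition \ref{prop-second} and H\"older's inequality, it is enough to prove the upper bound for $p=p_0\vee4$.

Fix $T$ and $\eps$. We call a finite measure $\sigma$ on $\bR^d$ {\em admissible} if
$$\|\langle v^\eps(t),\psi\rangle\|_p^2\le\int|\wh\psi|^2d\sigma\qquad\mbox{for all $t\le T$ and all complex $\psi\in\cS(\bR^d)$}.$$
Such a measure exists by \eqref{hyper}. Let $\sigma$ be admissible, with total mass $\Sigma$. Taking for $\psi$ an approximate identity, we see that $\|v^\eps(t,x)\|_p^2\le\Sigma$ for $t\le T$. By the BDG and Minkowski inequalities, \eqref{free} and \eqref{order},
\begin{align}
\|\cI_t(\psi)\|_p^2&\le C_p\lambda^2\int_0^t\!\!\int\big\|\langle v^\eps(s),e^{-i\xi\cdot}(H_{t-s}*\psi)\rangle\big\|_p^2\,\mu(d\xi)\,ds\nonumber\\
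&\le C_p\int\frac{|\wh\psi|^2}{\omega^2}\,d(\mu*\sigma).\label{crude}
\end{align}

Let $\Gamma=\{2/K\le|k|\le K\}$. Choose a smooth function $0\le\chi\le1$ which equals $1$ on $\Gamma$ and is supported in $\{1/K\le|k|\le2K\}$. We split $\wh\psi=\chi\wh\psi+(1-\chi)\wh\psi$ in \eqref{tested}. We apply Lemma \ref{lem-self} to the first part and \eqref{crude} to the second. This shows that the measure
$$\sigma'=3\delta_0+C_p1_{\Gamma^c}\,\omega^{-2}(\mu*\sigma)+C_{p,K}\big(\Sigma_2+\gamma^{1/6}\Sigma\big)1_{B_{2K}}\,dk$$
is admissible. By Lemma \ref{lem-max} and the boundedness of $m$, its total mass is at most
$$3+C_p\big(\Upsilon(K)+K^{2-d}\big)\Sigma+C_{p,K}\big(\Sigma_2+\gamma^{1/6}\Sigma\big).$$
We choose first $K$ large and then $\lambda_0$ small, so that this is at most $A+\Sigma/2$, where $A=3+C_{p,K}\Sigma_2$. These choices do not depend on $T$, $\eps$ or $\sigma$. Iterating the map $\sigma\mapsto\sigma'$, we conclude that $\|v^\eps(t,x)\|_p^2\le2A$ for $t\le T$. Since $A$ does not depend on $T$ or $\eps$, Fatou's lemma gives $\|v(t,x)\|_p^2\le2A$ for all $t$. \eop

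\section{The critical order}\label{sec-crit}

In this section, we summarize the results in terms of the number
$$p_c(\lambda)=\sup\{p\ge2:\ \Lambda(p)=p\gamma\}.$$
Its finiteness shows that $\lambda_0$ in Theorem \ref{th-weak} must depend on $p_0$. For $d=3$, this is in line with \cite{DM}. We prove it by a Cameron-Martin shift, a device which is also used in \cite{BCW}.

\begin{corollary}
For any $\lambda>0$, $p_c(\lambda)$ is finite, $\Lambda(p)=p\gamma$ on $[2,p_c]$, and $\Lambda(p)/p$ is strictly increasing on $[p_c,\infty)$. Moreover:\\
a) if $d\le2$ or \eqref{LR} holds, then $p_c(\lambda)=2$ for all $\lambda>0$;\\
b) if $d\ge3$ and $f$ is continuous and integrable, then $p_c(\lambda)=2$ for large $\lambda$, and $p_c(\lambda)\to\infty$ as $\lambda\to0$.
\end{corollary}

\pf The function $\Lambda$ is finite and convex, with $\Lambda(0)=0$. So $\Lambda(p)/p$ is continuous and non-decreasing. If it takes the same value at two points $2\le p<p'$, then $\Lambda$ is linear on $[0,p']$, and $p'\le p_c$. Statements a) and b) follow from Theorems \ref{th-low}, \ref{th-strong} and \ref{th-weak}.

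It remains to show that $p_c<\infty$. Let $0<h\in\cS(\bR^d)$. The function $V=\lambda f*h$ is positive, has bounded derivatives of all orders, and tends to $0$ at infinity. After multiplying $h$ by a large constant, we may assume that $\Delta+V$ has a principal eigenvalue $g^2$ with $g>\gamma$, and a positive eigenfunction $\varphi\in\cS(\bR^d)$. Let
$$w(t,x)=E\Big[u(t,x)\exp\big(W(1_{[0,t]}h)-\tfrac t2\langle h,h\rangle_0\big)\Big].$$
By \eqref{kernel}, $w$ is the Duhamel series for $\partial_t^2w=(\Delta+V)w$ with initial data $(1,0)$. So $\langle w(t),\varphi\rangle=\cosh(gt)\int\varphi\,dx$. By H\"older's inequality,
$$|w(t,x)|\le\|u(t,0)\|_p\exp\Big(\frac{t\langle h,h\rangle_0}{2(p-1)}\Big).$$
Hence $\Lambda(p)/p\ge g-\langle h,h\rangle_0/(2p-2)$, which exceeds $\gamma$ for large $p$. \eop

\end{document}
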